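# Cluster randomization in networks: Reducing bias without linear outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assigning treatment by clusters is a common response to interference in network experiments. Eckles, Karrer and Ugander proved that it never has more bias than independent assignment when outcomes are monotone and linear in the treatments. We determine how far this guarantee extends. In *design*, linearity can be replaced by supermodularity of each unit's direct effect, and clustering by any positively dependent assignment. We prove converses for both conditions. For dynamic peer effects with link function $F$, the guarantee holds on all networks exactly when $F'''\ge0$ and $F''$ does not change sign. Under monotonicity alone it is false, so we optimize over both *design and analysis*. Suppose there are $K$ clusters of size $m$, the treatment probability is $p$, and the total influence of the clusters on each outcome is at most $D$. The guarantee can then be restored up to an error of order $\min\{(D/K)^{1/3},(K\min(p,1-p)^m)^{-1/2}\}$, and no procedure attains a smaller order. With unrestricted monotone interference, we find the exact limiting fraction of the linear-model bias reduction that can be retained.

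## 1 Introduction

When a treatment changes one person's behavior, the change can pass to that person's contacts and then to theirs. An experiment that treats part of a network therefore observes few people, if any, in the circumstances that a full launch would create.

Let $f_i(z)$ be the expected outcome of unit $i$ under the assignment $z\in\{0,1\}^N$. The quantity of interest is the average treatment effect (ATE) of global treatment,
$$\tau=\frac1N\sum_i\big(f_i(\mathbf 1)-f_i(\mathbf 0)\big).$$
Under a design $d$, comparing treated with control units instead estimates
$$\tau^d=\frac1N\sum_i\tau_i^d,\qquad \tau_i^d=\mathrm E^d[f_i(Z)\mid Z_i=1]-\mathrm E^d[f_i(Z)\mid Z_i=0].$$

Graph cluster randomization is meant to bring $\tau^d$ closer to $\tau$. Its basic justification is Theorem 2.1 of Eckles, Karrer and Ugander (2014), which we call the *linear theorem*. If
$$f_i(z)=a_i+\sum_jB_{ij}z_j,\qquad B_{ij}\ge0, \tag{1}$$
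then cluster randomization has no more absolute bias than independent assignment. Their proof applies to every clustering, so even poorly chosen clusters do no harm to the bias. But (1) excludes saturation, complementarity, and the probit dynamics that those authors simulate.

This paper asks what can replace (1). Section 2 describes the model and gives the theorems. Section 3 gives examples in which clustering increases bias. The longer proofs are in the Appendix.

We find that the guarantee depends on the sign of third-order interactions (Theorem 2.1). The sign is favorable for independent cascades and for sufficiently rare probit behaviors, with interference of any range (Theorem 2.3). It is not favorable in general: there is a monotone response for which clustering moves the bias from nearly zero to the whole ATE.

The natural remaining question is whether some other design or estimator gives the benefit of clustering under monotonicity alone. Theorem 2.4 answers it up to absolute constants. One of two simple procedures is always rate optimal: saturate a few random clusters and assign the rest independently, or assign everyone independently and use the clusters that are saturated by chance. Theorem 2.5 gives the exact limit on what can be retained for linear outcomes.

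### 1.1 Related work

Graph cluster randomization is due to Ugander et al. (2013). Pouget-Abadie et al. (2018) give nonlinear conditions under which all clusterings have bias of the same sign, and propose an experiment to compare two clusterings. Their explicit bias comparisons are for linear outcomes. Other work controls worst-case bias or error over a class of responses (Brennan et al., 2022; Leung, 2022; Viviano et al., 2023), or combines clustering with estimators for low-degree outcomes (Eichhorn et al., 2024). Kandiros et al. (2026) and Karwa and Airoldi (2026) study minimax risk over designs and estimators with a known interference structure. Delarue and Lobel (2026) study minimax estimators under independent assignment.

A worst-case bound does not say that one design improves on another for each response. That is the assertion of the linear theorem, and it is the one we study. To our knowledge, neither its exact conditions nor the optimal cost of dropping them was known.

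Several of our tools are borrowed.

- The dependence condition is that of Block, Savits and Shaked (1985). Comparing a positively dependent vector with its independent version on supermodular functions is classical (Christofides and Vaggelatou, 2004; Meyer and Strulovici, 2012).
- Third differences also govern mergers of players in bargaining (Segal, 2003). The propagation of alternating differences through threshold models is studied by Chen et al. (2022).
- Mixtures of clustered and independent assignment have been used to detect interference (Saveski et al., 2017) and to remove bias under an outcome model (Jiang and Wang, 2023).
- Bounding observed outcomes by outcomes under a global assignment follows Choi (2017). The threshold estimator in Theorem 2.5 builds on the analysis results of Eckles, Karrer and Ugander.

## 2 Model and guarantees for experiments in networks

### 2.1 Initialization

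The vertices $V=\{1,\dots,N\}$ are partitioned into clusters, and $C(i)$ is the cluster containing $i$. The network matters only through the clusters and the responses $f=(f_i)$. For $A\subseteq V$, write
$$\Delta_Ag(z)=g(\mathbf 1_A,z_{-A})-g(\mathbf 0_A,z_{-A}),\qquad \Delta_j=\Delta_{\{j\}}.$$
*Monotone* means nondecreasing in every coordinate. We use Harris's (1960) inequality: two monotone functions of independent random variables have nonnegative covariance.

### 2.2 Design: Positively dependent assignment

Fix $p\in(0,1)$. Independent assignment (ind) treats each vertex independently with probability $p$. Graph cluster randomization (gcr) does the same with whole clusters. Until Section 2.4.3, every design has $\Pr(Z_j=1)=p$ for all $j$.

A design is *positively dependent* if
$$\mathrm{Cov}^d(Z_j,g(Z))\ge0\quad\text{for every $j$ and every monotone $g$.}$$
By Harris's inequality, this holds whenever $Z$ is a monotone function of independent variables. It therefore holds for gcr and for designs that draw an independent treatment probability for each cluster. The covariance equals $\mathrm E^d[(Z_j-p)g(Z)]$, so mixtures of such designs also qualify. In particular, the clustering may be random.

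### 2.3 Outcome generation: Nonlinear responses and peer effects

The direct effect of treating $i$ is $\Delta_if_i$, a function of the other treatments. It is *supermodular* if
$$\Delta_j\Delta_k\Delta_if_i\ge0\quad\text{for all distinct } j,k\ne i. \tag{2}$$
Condition (2) holds for every polynomial of degree at most two. It also holds for $f_i(z)=\beta_iz_i+g_i(z_{-i})$ with $g_i$ arbitrary.

It further holds for the independent cascade and linear threshold models, with treated vertices as seeds. In these models $i$ adopts exactly when a random set $S_i$, drawn independently of the seeds, contains a seed (Kempe, Kleinberg and Tardos, 2003). Thus $f_i(z)=1-\mathrm E\prod_{j\in S_i}(1-z_j)$, and all third differences of $f_i$ are nonnegative.

We also consider binary behaviors that respond to peers. Start from $Y_{\cdot,0}=0$ and let vertices update independently given the past, with
$$\Pr(Y_{i,t}=1\mid\text{past})=F\Big(\alpha_i+\beta_iz_i+\sum_j\gamma_{ij}Y_{j,t-1}\Big),\qquad \beta_i,\gamma_{ij}\ge0. \tag{3}$$
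The response is $f_i(z)=\mathrm E\,Y_{i,T}$. The model has *index in* an interval $I$ if $[\alpha_i,\alpha_i+\beta_i+\sum_j\gamma_{ij}]\subseteq I$ for every $i$. The probit model of Eckles, Karrer and Ugander has $F=\Phi$, common $\alpha$ and $\beta$, and a total weight $\gamma$ spread equally over the neighbors of each vertex.

### 2.4 Analysis and estimation

Let $b_i^d=f_i(\mathbf 1)-f_i(\mathbf 0)-\tau_i^d$ and $b^d=N^{-1}\sum_ib_i^d$. For monotone responses $b_i^d\ge0$, so $b^d=|\tau^d-\tau|$. This is the absolute bias of
$$\hat\tau_0=\frac1N\sum_i\Big(\frac{Z_i}{p}-\frac{1-Z_i}{1-p}\Big)Y_i.$$

#### 2.4.1 Bias reduction through design

Clustering correlates the treatment of $i$ with those of other vertices, which helps. It also correlates the other vertices with one another, an effect that linear outcomes cannot register. Under gcr, $\tau_i^{\rm gcr}=\mathrm E\,\Delta_{C(i)}f_i$. If two clusters $A,A'\neq C(i)$ are merged, then $\tau_i^{\rm gcr}$ changes by
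$$p(1-p)\,\mathrm E\,\Delta_A\Delta_{A'}\Delta_{C(i)}f_i. \tag{4}$$
This is because merging moves probability $p(1-p)$ from each of the cluster assignments $01,10$ to each of $00,11$.

A *subexperiment* holds some treatments fixed and runs the experiment on the remaining vertices. Monotonicity and (2) pass to subexperiments.

**Theorem 2.1.** *Let the responses be monotone.*

*(a) If $f_i$ satisfies (2), then $b_i^d\le b_i^{\rm ind}$ for every positively dependent design $d$. In particular, if every vertex satisfies (2), then $b^{\rm gcr}\le b^{\rm ind}$ for every clustering.*

*(b) If $f_i$ violates (2), then $b_i^{\rm gcr}>b_i^{\rm ind}$ for some clustering of some subexperiment on three vertices.*

*(c) If $d$ is not positively dependent, then $b^d>b^{\rm ind}$ for some monotone response that satisfies (2) at every vertex.*

*Proof.* (a) Let $f_i^a$ be $f_i$ with $z_i$ set to $a$, and let $h=\Delta_if_i$. We have
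$$\mathrm E^d[f_i\mid Z_i=1]=\mathrm E^df_i^1+\frac{\mathrm{Cov}^d(Z_i,f_i^1)}p,\qquad
\mathrm E^d[f_i\mid Z_i=0]=\mathrm E^df_i^0-\frac{\mathrm{Cov}^d(Z_i,f_i^0)}{1-p}.$$
Hence
$$b_i^{\rm ind}-b_i^d=\mathrm{Cov}^d\Big(Z_i,\frac{f_i^1}{p}+\frac{f_i^0}{1-p}\Big)+\big(\mathrm E^dh-\mathrm E^{\rm ind}h\big). \tag{5}$$
The covariance is nonnegative by positive dependence.

For the second term, draw $Z$ from $d$ and, independently, $Z'$ from ind. Put $Z^{(k)}=(Z'_1,\dots,Z'_k,Z_{k+1},\dots,Z_N)$. Since $\Delta_kh$ does not depend on coordinate $k$,
$$\mathrm E\,h(Z^{(k-1)})-\mathrm E\,h(Z^{(k)})=\mathrm E\big[(Z_k-Z_k')\Delta_kh(Z^{(k)})\big]=\mathrm E\big[(Z_k-p)\Delta_kh(Z^{(k)})\big].$$
By (2), $\Delta_kh$ is monotone. Given $Z'$, the last expectation is therefore the covariance of $Z_k$ with a monotone function of $Z$, and is nonnegative. Summing over $k$ proves (a).

(b) Suppose $\Delta_j\Delta_k\Delta_if_i(z)<0$. Hold the other vertices at $z$, use the clusters $\{i\}$ and $\{j,k\}$, and apply (4).

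(c) Suppose $\mathrm{Cov}^d(Z_j,g)<0$ with $g$ monotone. Let $g^0$ be $g$ with $z_j$ set to $0$. Then $g=g^0+z_j\Delta_jg$, and
$$\mathrm{Cov}^d(Z_j,Z_j\Delta_jg)=(1-p)\,\mathrm E^d[Z_j\Delta_jg]\ge0.$$
So $\mathrm{Cov}^d(Z_j,g^0)<0$. Take $f_j=g^0$ and all other responses zero. Every direct effect vanishes, and (5) gives $b^d>b^{\rm ind}$. ∎

For the linear model under gcr, the first term of (5) is $\sum_{j\in C(i)\setminus\{i\}}B_{ij}$ and the second is zero. This recovers the linear theorem. A sign condition on all third differences also orders nested clusterings.

**Corollary 2.2.** *If $f_i$ is monotone and all its third differences in distinct coordinates are nonnegative, then merging two clusters never increases $b_i^{\rm gcr}$.*

*Proof.* If $A$ is merged with $C(i)$, use $\Delta_{C(i)\cup A}f_i\ge\Delta_{C(i)}f_i$, which follows from monotonicity. Otherwise use (4). Each of its three block differences telescopes into differences in single coordinates, so (4) is nonnegative. ∎

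#### 2.4.2 Bias reduction under peer effects

For model (3), the guarantee can be read from the link function.

**Theorem 2.3.** *Let $F:\mathbb R\to[0,1]$ be three times continuously differentiable, with $F'>0$ on an interval $I$ of positive length. The following are equivalent.*

1. *On $I$, $F'''\ge0$ and $F''$ does not take both signs.*
2. *In every model (3) with index in $I$, and for every $T$, merging two clusters never increases $b^{\rm gcr}$.*
3. *In every such model, and for every $T$ and every clustering, $b^{\rm gcr}\le b^{\rm ind}$.*

*Proof.* See Appendix A.1. ∎

Since $\Phi'''(x)=(x^2-1)\Phi'(x)$, the condition for the probit link is that $I$ avoids $(-1,1)$. Thus the model of Eckles, Karrer and Ugander has the guarantee on every graph and at every horizon whenever $\alpha+\beta+\gamma\le-1$. For the logistic link, the adoption probabilities must all be at most $(3-\sqrt3)/6\approx0.21$, or all at least $(3+\sqrt3)/6$.

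#### 2.4.3 Bias reduction through design and analysis

We now drop (2) and allow any *procedure*. A procedure consists of an arbitrary design and an arbitrary estimator based on the assignment, the outcomes and any auxiliary randomization.

Bias alone is no longer a useful criterion, since treating everyone or no one on a coin flip permits an unbiased estimator. We therefore use
$$R(f)=\mathrm E|\hat\tau-\tau|,$$
which bounds the absolute bias and also accounts for noise. We condition on any randomness in the potential outcomes, so that $Y_i=f_i(Z)$.

Let there be $K$ clusters of size $m$. Let $\mathrm{Inf}_{iC}$ be the largest change in $f_i$ that can result from changing treatments only in $C$. For an integer $2\le D\le K$, define
$$\mathcal M_D=\Big\{f:\ \text{each $f_i$ is monotone with values in $[0,1]$, and }\sum_C\mathrm{Inf}_{iC}\le D\Big\}.$$
This class allows each outcome to depend on any $D$ clusters, whose identity is unknown. It also allows weak dependence on all clusters. The class $\mathcal M_K$ consists of all monotone responses with values in $[0,1]$. Call $f\in\mathcal M_K$ *contained* if each $f_i$ depends only on $z_{C(i)}$.

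The benefit of clustering, without the side effect (4), is expressed by
$$\tau^\circ=\frac1N\sum_i\mathrm E^{\rm ind}\Delta_{C(i)}f_i,\qquad b^\circ=\tau-\tau^\circ.$$
Every monotone response has $0\le b^\circ\le b^{\rm ind}$. Linear responses have $b^\circ=b^{\rm gcr}$, and contained responses have $b^\circ=b^{\rm gcr}=0$. A procedure with error $b^\circ$ would thus extend the linear theorem to all monotone responses. Put
$$\pi=\min(p,1-p)^m,\qquad \Psi=\min\big\{(D/K)^{1/3},\,(K\pi)^{-1/2}\big\}.$$

**Theorem 2.4.** *For all $K$, $m$, $D$ and $p$:*

*(a) Some procedure has $R(f)\le b^\circ(f)+3\Psi$ for every $f\in\mathcal M_D$.*

*(b) Suppose a procedure has $R(f)\le b^{\rm ind}(f)+\epsilon$ for every $f\in\mathcal M_D$, and $R(f)\le\epsilon$ for every contained $f$. Then $\epsilon\ge\Psi/700$. In particular, the remainder in (a) is optimal up to an absolute constant.*

*Proof.* We prove (a) here and (b) in Appendix A.2.

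Consider $\hat\tau=N^{-1}\sum_i\zeta_{C(i)}Y_i$. Here the $\zeta_C$ are independent copies of a variable $\zeta$ whose positive and negative parts $\zeta^\pm$ both have mean one. Monotonicity gives
$$\hat\tau\le\hat\tau^*:=\frac1N\sum_i\big(\zeta^+_{C(i)}f_i(\mathbf 1)-\zeta^-_{C(i)}f_i(\mathbf 0)\big).$$
The right side has mean $\tau$ and variance at most $\mathrm E\zeta^2/K$. Therefore
$$R(f)\le\mathrm E(\hat\tau^*-\hat\tau)+\mathrm E|\hat\tau^*-\tau|\le\tau-\mathrm E\hat\tau+\sqrt{\mathrm E\zeta^2/K}. \tag{6}$$

For the first procedure, use independent assignment and
$$\zeta_C=\frac{1\{Z_C=\mathbf 1\}}{p^m}-\frac{1\{Z_C=\mathbf 0\}}{(1-p)^m}.$$
Then $\mathrm E\hat\tau=\tau^\circ$, and (6) gives $R(f)\le b^\circ+\sqrt{2/(K\pi)}$.

For the second procedure, draw an independent assignment $Z'$ and modify each cluster independently:

- with probability $\rho$, treat all of $C$ and set $\zeta_C=1/\rho$;
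- with probability $\rho$, treat none of $C$ and set $\zeta_C=-1/\rho$;
- otherwise, keep $Z'_C$ and set $\zeta_C=0$.

Then $\mathrm E\hat\tau=N^{-1}\sum_i\mathrm E\,\Delta_{C(i)}f_i(Z)$. Passing from $Z'$ to $Z$ lowers $f_i(\mathbf 1_{C(i)},\cdot)$ by at most $\sum_{C:\zeta_C<0}\mathrm{Inf}_{iC}$. It raises $f_i(\mathbf 0_{C(i)},\cdot)$ by at most $\sum_{C:\zeta_C>0}\mathrm{Inf}_{iC}$. Hence $\mathrm E\hat\tau\ge\tau^\circ-2\rho D$, and
$$R(f)\le b^\circ+2\rho D+\sqrt{2/(K\rho)}.$$
With $\rho=\frac12(KD^2)^{-1/3}$, the remainder is $3(D/K)^{1/3}$. Use whichever procedure has the smaller remainder. ∎

So when $D=o(K)$, monotonicity suffices asymptotically, whatever the cluster size. The second procedure also works for unequal clusters. Its proof is unchanged once $K$ is replaced by $N^2/\sum_C|C|^2$.

#### 2.4.4 Bias reduction through analysis under unrestricted interference

When $D$ is of order $K$, the remainder in Theorem 2.4 vanishes only if $K\pi\to\infty$. One might ask for less: never do worse than independent assignment, and match gcr only when the response happens to be linear. This question has an exact asymptotic answer.

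Fix $p$ and let $K,m\to\infty$ with $(\log K)/m\to L\in[0,\infty]$. Define
$$H(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad [q_-,q_+]=\{q\in[0,1]:H(q)\le L\},$$
$$\kappa=\min\{1,\,2(q_+-q_-)\}.$$

**Theorem 2.5.** *(a) Under independent assignment there are estimators with $|\mathrm E\hat\tau-\tau|\le b^{\rm ind}$ for every monotone response, and with $R(f)\le b^{\rm ind}+o(1)$ uniformly on $\mathcal M_K$. Uniformly over linear $f\in\mathcal M_K$, they satisfy*
$$R(f)\le b^{\rm ind}-\kappa\,(b^{\rm ind}-b^{\rm gcr})+o(1).$$

*(b) No procedure improves on $\kappa$. Suppose $\liminf D/K>0$ and $R(f)\le b^{\rm ind}+o(1)$ uniformly on $\mathcal M_D$. Then the linear response $f_i(z)=m^{-1}\sum_{j\in C(i)}z_j$, which has $b^{\rm ind}\to1$ and $b^{\rm gcr}=0$, has $R(f)\ge1-\kappa-o(1)$.*

*Proof.* See Appendix A.3. ∎

At $p=1/2$, the whole bias reduction can be retained exactly when $L\ge\frac34\log3-\log2$. This allows clusters of size up to about $7.6\log K$. If $m/\log K\to\infty$, no positive fraction can be retained.

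## 3 Examples

### 3.1 Probit peer effects

Take $\alpha=-1.5$, $\beta=\gamma=1$ and $T=3$, one of the parameter settings simulated by Eckles, Karrer and Ugander. Let $j$ and $k$ be adjacent, and let each of $n$ further vertices be adjacent to exactly $j$ and $k$. Use the cluster $\{j,k\}$ and singletons elsewhere.

Fix one of the further vertices $i$ and condition on $Z_i,Z_j,Z_k$. As $n\to\infty$, the mean time-1 behavior of the neighbors of $j$, and of $k$, converges in probability to $\mu=(1-p)\Phi(-1.5)+p\Phi(-0.5)$. In the limit, $Y_{j,2}$ and $Y_{k,2}$ are therefore independent. Treatment raises the success probability of each by $c=\Phi(\mu-0.5)-\Phi(\mu-1.5)$.

Vertex $i$ then adopts with probability $\Phi(-1.5+Z_i+(Y_{j,2}+Y_{k,2})/2)$. Vertices $j$ and $k$ contribute $O(1/n)$ to the bias. Using (4) and $\Phi(0.5)-2\Phi(0)+\Phi(-0.5)=0$, we obtain
$$b^{\rm gcr}-b^{\rm ind}\to p(1-p)c^2\big(\Phi(-0.5)-2\Phi(-1)+\Phi(-1.5)\big).$$
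The limit is positive because $\Phi$ is strictly convex on the negative axis. So connected clusters in an undirected graph can increase bias in this model.

### 3.2 General monotone responses

For each $i$ choose a cluster $C'\ne C(i)$. Let $f_i$ be $1$ if all of $C'$ is treated, $0$ if none of it is, and $z_i$ otherwise. This response belongs to $\mathcal M_2$, and
$$\tau=1,\qquad b^{\rm gcr}=1,\qquad b^{\rm ind}=p^m+(1-p)^m.$$
Ordinary cluster randomization misses the entire effect. The procedure of Theorem 2.4 has error at most $b^{\rm ind}+3(2/K)^{1/3}$.

Choosing the clusters with knowledge of the response need not help. Let $f_i$ be $0$, $z_i$ or $1$ according as $\sum_jz_j-Np$ lies below, inside or above $[-t,t]$, where $t=m^{1/4}\sqrt N$. Let $K,m\to\infty$. Chebyshev's inequality gives $b^{\rm ind}\to0$. Under any partition into clusters of size $m$, the number treated has standard deviation of order $m\sqrt K$, and $t+m=o(m\sqrt K)$. The central limit theorem gives $b^{\rm gcr}\to1$ for all such partitions at once.

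## 4 Discussion

The linear theorem relies on the fact that correlation among other units' treatments does not shrink a unit's direct effect. Condition (2) isolates this property. Where it is credible, as in cascades and rare behaviors, every clustering is safe for bias. Where responses may be S-shaped, saturating a small random set of clusters keeps the benefit up to a remainder of order $(D/K)^{1/3}$. Where monotone interference is unrestricted, Theorems 2.4 and 2.5 show that no design improves on independent assignment with a suitable analysis, by the criteria used there.

The results have limits. The necessity in Theorem 2.1(b) concerns individual vertices and subexperiments, so losses at some vertices of a given network may be offset by gains at others. The necessity in Theorem 2.3 uses directed weights and vertex-specific parameters. The lower bounds assume equal cluster sizes and a single round of experimentation, and the constants in Theorem 2.4 are not optimized.

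## Appendix

### A.1 Bias reduction from design: peer effects

Here we prove Theorem 2.3.

**1 implies 2.** Choose $\sigma\in\{-1,1\}$ with $\sigma F''\ge0$ on $I$. Let $\mathcal A$ consist of the $C^3$ functions on unit cubes whose partial derivatives satisfy
$$g_a\ge0,\qquad \sigma g_{ab}\ge0,\qquad g_{abc}\ge0$$
for all indices, repeated or not. This class has two closure properties.

First, let $G\in\mathcal A$, and let $h^1,\dots,h^n\in\mathcal A$ take values in $[0,1]$. Then $g=G(h^1,\dots,h^n)\in\mathcal A$. Indeed, summing over $u,v,w$,
$$g_a=\sum G_uh^u_a,\qquad g_{ab}=\sum G_{uv}h^u_ah^v_b+\sum G_uh^u_{ab},$$
$$g_{abc}=\sum G_{uvw}h^u_ah^v_bh^w_c+\sum G_{uv}\big(h^u_{ab}h^v_c+h^u_{ac}h^v_b+h^u_{bc}h^v_a\big)+\sum G_uh^u_{abc}.$$
Every term has the required sign, since the product of two second derivatives is nonnegative.

Second, the multilinear interpolant of the corner values of $g\in\mathcal A$ belongs to $\mathcal A$. Its derivatives with a repeated index vanish. Its other derivatives are averages of mixed differences of $g$, which are integrals of the corresponding derivatives of $g$.

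On $[0,1]^{2N}$, the coordinate functions belong to $\mathcal A$, and so do
$$h^j(z,y)=F\Big(\alpha_j+\beta_jz_j+\sum_k\gamma_{jk}y_k\Big).$$
Put $v_T(z,y)=y_i$, and let $v_{t-1}$ be the multilinear interpolant of $v_t(z,h(z,y))$. By the closure properties, every $v_t\in\mathcal A$.

Because the updates are conditionally independent and each $v_t$ is multilinear, backward induction gives $v_t(z,y)=\mathrm E[Y_{i,T}\mid Y_{\cdot,t}=y]$ at binary points. Thus $f_i=v_0(\cdot,0)$ is monotone with nonnegative third differences, and Corollary 2.2 applies.

**2 implies 3.** Every clustering is obtained from singletons by merging.

**3 implies 1.** Suppose condition 1 fails. By continuity, the failure occurs at interior points of $I$. Write $\nabla F(x)=F(x+\delta)-F(x)$, with $\delta>0$ small.

Both constructions below use two vertices $j,k$ with no peer inputs, a common intercept $x_0$ interior to $I$, and $\beta_j=\beta_k=\delta$. Treatment raises their adoption probabilities by $c=\nabla F(x_0)>0$. We cluster $j$ with $k$ and leave the other vertices as singletons. Unspecified coefficients are zero.

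If $F'''(x_1)<0$, add a vertex $i$ with $\alpha_i=x_1$ and $\beta_i=\gamma_{ij}=\gamma_{ik}=\delta$. At $T=2$,
$$\Delta_j\Delta_k\Delta_if_i=c^2\,\nabla^3F(x_1)<0.$$

If $F''(x_1)F''(x_2)<0$, add vertices $i$ and $v$ with $\alpha_i=x_1$, $\alpha_v=x_2$ and $\beta_i=\gamma_{iv}=\gamma_{vj}=\gamma_{vk}=\delta$. At $T=3$,
$$f_i(z)=F(x_1+\delta z_i)+\Pr(Y_{v,2}=1)\,\nabla F(x_1+\delta z_i),$$
so
$$\Delta_j\Delta_k\Delta_if_i=c^2\,\nabla^2F(x_1)\,\nabla^2F(x_2)<0.$$

In either case, (4) gives $b_i^{\rm gcr}>b_i^{\rm ind}$. Under both designs $b_j=b_k=0$, and $\tau_v^d=0$ when $v$ is present. Hence $b^{\rm gcr}>b^{\rm ind}$. ∎

### A.2 Bias reduction from design and analysis: the lower bound

Write $Q$ for the design of a procedure and $P$ for independent assignment. We first show that a procedure which is never much worse than independent assignment must resemble it on monotone events.

**Lemma A.1.** *Suppose $R(f)\le b^{\rm ind}(f)+\epsilon$ on $\mathcal M_D$. If $\mathcal E$ is an increasing or decreasing event determined by at most $D-1$ clusters, then $Q(\mathcal E)\le P(\mathcal E)+2\epsilon$.*

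*Proof.* We may assume $\mathcal E$ is not the whole cube. If it is increasing, take $f_i=\max(z_i,1_{\mathcal E})$. This response is in $\mathcal M_D$ and has $\tau=1$. Also $b_i^{\rm ind}=P(\mathcal E\mid Z_i=0)\le P(\mathcal E)$.

The constant response $g_i\equiv1$ has $\tau=b^{\rm ind}=0$. On $\mathcal E$ the two responses produce the same data, so their absolute errors sum to at least one. Thus
$$Q(\mathcal E)\le R(f)+R(g)\le P(\mathcal E)+2\epsilon.$$
For a decreasing event, use $f_i=z_i(1-1_{\mathcal E})$ and $g_i\equiv0$. ∎

*Proof of Theorem 2.4(b).* By exchanging the treatment labels and replacing $f_i(z)$ with $1-f_i(\mathbf 1-z)$, we may assume $p\le1/2$. Then $\pi=p^m$. Since $\Psi\le1$, we may also assume $\epsilon\le1/32$.

*Step 1: few clusters are fully treated.* Let $X$ be the number of fully treated clusters. We claim that
$$Q(X\le r)\ge\frac34,\qquad r=24K\pi+32\epsilon K/D. \tag{7}$$
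This is trivial if $\pi>1/16$. Otherwise put
$$s=\min\{D-1,\lfloor1/(16\pi)\rfloor\},\qquad a=s\pi+2\epsilon\le\frac18.$$
Sample $s$ clusters uniformly with replacement. Apply Lemma A.1 to the event that one of them is fully treated, and average over the sample. This gives
$$\tfrac12\,\mathrm E_Q\min(1,sX/K)\le\mathrm E_Q\big[1-(1-X/K)^s\big]\le a.$$
Since $8a\le1$, Markov's inequality gives $Q(X\ge8aK/s)\le1/4$. Finally, $1/s\le2/D+32\pi$ implies
$$8aK/s=8K\pi+16\epsilon K/s\le r.$$

*Step 2: $\epsilon\ge1/(7\sqrt K)$.* Draw $2K$ independent fair bits $\theta_C,\theta'_C$. For $i\in C$, use the contained response
$$f_i=\tfrac12\big(1+\theta_C1\{z_C=\mathbf 1\}-\theta'_C1\{z_C=\mathbf 0\}\big).$$
Its ATE is the mean of the bits, and every assignment leaves $n\ge K$ of them unobserved.

Let $S$ be the centered sum of $n$ fair bits. Symmetry, Hölder's inequality and $\mathrm ES^4\le3(\mathrm ES^2)^2$ give, for every constant $x$,
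$$\mathrm E|S-x|\ge\mathrm E|S|\ge\frac{(\mathrm ES^2)^{3/2}}{(\mathrm ES^4)^{1/2}}\ge\sqrt{n/12}.$$
Conditioning on the data yields $\epsilon\ge(2K)^{-1}\sqrt{K/12}\ge1/(7\sqrt K)$.

*Step 3: a two-point comparison.* Let $\delta=1/(6\sqrt{r+1})$. Draw independent $\theta_C\sim\mathrm{Bernoulli}(\nu)$, where $\nu=1/2\pm\delta$, and let $f_i=\theta_C1\{z_C=\mathbf 1\}$ for $i\in C$. The ATE is the mean of the $\theta_C$. By Step 2, for either sign,
$$\mathrm E|\hat\tau-\nu|\le\epsilon+\frac1{2\sqrt K}\le\frac92\epsilon.$$

Given the assignment and the auxiliary randomization, the data consist of $X$ bits. The Kullback–Leibler divergence per bit is $2\delta\log\frac{1+2\delta}{1-2\delta}\le12\delta^2$. If $X\le r$, Pinsker's inequality bounds the total variation distance between the two laws by $\sqrt{6r\delta^2}<1/2$. The two conditional mean errors then sum to at least $2\delta\cdot\frac12$.

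By (7), $9\epsilon\ge3\delta/4$. Equivalently,
$$\epsilon^2+24K\pi\epsilon^2+32\epsilon^3K/D\ge72^{-2}.$$
One of the three terms is at least $1/15552$. Hence $\epsilon\ge1/125$, or $\epsilon\ge(K\pi)^{-1/2}/611$, or $\epsilon\ge(D/K)^{1/3}/80$. Each implies $\epsilon\ge\Psi/700$. ∎

### A.3 Bias reduction from analysis: the exact fraction

Write $\bar z_C$ for the treated fraction of $C$. We use the standard binomial tail estimates: for fixed $p<u<1$,
$$P(\bar Z_C\ge u)\le e^{-mH(u)},\qquad P(\bar Z_C\ge u)=e^{-mH(u)+o(m)}. \tag{8}$$
The same estimates hold for lower tails. The next lemma controls weighted averages under arbitrary monotone interference.

**Lemma A.2.** *Use independent assignment and let $f\in\mathcal M_K$. Let $w_i$ be a function of $Z_{C(i)}$ with $0\le w_i\le M$ and $\mathrm Ew_i=1$. Suppose the $w_i$ are all nondecreasing or all nonincreasing. Put $\xi_i=w_if_i-\mathrm E[w_if_i\mid Z_{-C(i)}]$. Then*
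$$\mathrm E\Big(\frac1N\sum_i\xi_i\Big)^2\le\frac MK+2\sqrt{\frac MK}+4\sqrt{\frac mK}.$$

*Proof.* Since $\mathrm E\xi_i^2\le M$, pairs in the same cluster contribute at most $M/K$.

For $j\notin C(i)$, let a prime denote evaluation after resampling $Z_{C(j)}$ independently. We have $\mathrm E[\xi_j\mid Z_{-C(j)}]=0$, so $\mathrm E\xi_i'\xi_j=0$. Using $|\xi_j|\le w_j+1$ and the conditional Jensen inequality,
$$|\mathrm E\xi_i\xi_j|=|\mathrm E(\xi_i-\xi_i')\xi_j|\le2\,\mathrm E\big[w_i(w_j+1)|f_i-f_i'|\big]. \tag{9}$$

Condition on $Z_{C(i)}$, and write $g$ for $f_i$ as a function of the other coordinates. We claim that
$$\mathrm E[w_j|g-g'|]\le\pm\mathrm E[(w_j-1)g]+\mathrm E|g-g'|, \tag{10}$$
with the plus sign for nondecreasing weights and the minus sign otherwise. To see this, condition on everything except $Z_{C(j)}$, so that $g'$ is constant. For nondecreasing weights, write $|g-g'|=(g-g')+2(g'-g)^+$ and apply Harris's inequality to the last term. For nonincreasing weights, use $|g-g'|=(g'-g)+2(g-g')^+$.

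We now average the two terms of (10) over $j$. By independence across clusters,
$$\Big|\frac1N\sum_{j\notin C(i)}\mathrm E[(w_j-1)g]\Big|\le\mathrm E\Big|\frac1N\sum_{j\notin C(i)}(w_j-1)\Big|\le\sqrt{M/K}.$$
Resampling a cluster one coordinate at a time, and using monotonicity, gives
$$\frac1N\sum_{j\notin C(i)}\mathrm E|g-g'|\le\frac{2p(1-p)}K\sum_{k\notin C(i)}\mathrm E\Delta_kg=\frac2K\,\mathrm E\Big[g\sum_{k\notin C(i)}(Z_k-p)\Big]\le\sqrt{m/K}.$$
Both bounds hold for every value of $Z_{C(i)}$. Substitute them in (9), use $\mathrm Ew_i=1$, and average over $i$. ∎

*Proof of Theorem 2.5(a).* If $L=0$, then $\kappa=0$. In that case $\hat\tau_0$ suffices, by (6) with singleton clusters.

Suppose $L>0$, so that $m/K\to0$. Fix $q_-<l<p<u<q_+$ and define
$$\mathcal E_i^+=\{Z_i=1,\ \bar Z_{C(i)}\ge u\},\qquad \mathcal E_i^-=\{Z_i=0,\ \bar Z_{C(i)}\le l\},$$
$$\hat\tau_1=\frac1N\sum_i\Big(\frac{1_{\mathcal E_i^+}}{P(\mathcal E_i^+)}-\frac{1_{\mathcal E_i^-}}{P(\mathcal E_i^-)}\Big)Y_i.$$
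For $j\in C(i)\setminus\{i\}$, exchangeability gives
$$\omega:=P(Z_j=1\mid\mathcal E_i^+)-P(Z_j=1\mid\mathcal E_i^-)\ge u-l-\frac1{m-1},$$
which is positive for large $m$. Our estimator is
$$\hat\tau=\hat\tau_0+\lambda(\hat\tau_1-\hat\tau_0),\qquad\lambda=\min(2,1/\omega).$$

Let
$$\mu_1=\frac1N\sum_i\Big(\mathrm E[f_i\mid\mathcal E_i^+,Z_{-C(i)}]-\mathrm E[f_i\mid\mathcal E_i^-,Z_{-C(i)}]\Big).$$
Define $\mu_0$ in the same way with the events $\{Z_i=1\}$ and $\{Z_i=0\}$. Put $\mu=\mu_0+\lambda(\mu_1-\mu_0)$. Then $\mathrm E\mu=\mathrm E\hat\tau$ and $\mathrm E\mu_0=\tau^{\rm ind}$.

Harris's inequality on $C(i)\setminus\{i\}$ and monotonicity give $\mu_0\le\mu_1\le\tau$ for every assignment. Since $0\le\lambda\le2$, it follows that $|\mu-\tau|\le\tau-\mu_0$. Hence
$$|\mathrm E\hat\tau-\tau|\le\mathrm E|\mu-\tau|\le b^{\rm ind}.$$

Next, $H(l),H(u)<L$. By (8) and Harris's inequality, $KP(\mathcal E_i^\pm)\to\infty$. Lemma A.2 therefore applies with $M/K\to0$ to each of the four families of weights in $\hat\tau_0$ and $\hat\tau_1$. It gives $\mathrm E|\hat\tau-\mu|=o(1)$ uniformly on $\mathcal M_K$, so $R(f)\le b^{\rm ind}+o(1)$.

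For a linear response, the terms from outside $C(i)$ cancel in $\mu_0$ and $\mu_1$. Thus $\mu_0=\tau^{\rm ind}$ and $\mu_1=\tau^{\rm ind}+\omega(\tau^{\rm gcr}-\tau^{\rm ind})$, and
$$|\mu-\tau|=b^{\rm ind}-\min(1,2\omega)\,(b^{\rm ind}-b^{\rm gcr}).$$
Letting $l\downarrow q_-$ and $u\uparrow q_+$ sufficiently slowly with $K$ completes the proof. ∎

*Proof of Theorem 2.5(b).* Fix $\eta>0$ and put
$$l=\max(0,q_--\eta),\qquad u=\min(1,q_++\eta),\qquad w=u-l.$$
Let $\mathcal S$ be the event that every cluster has $\bar Z_C\in[l,u]$. By (8) and a union bound, $P(\mathcal S)\to1$.

Split the clusters into $\lceil K/(D-1)\rceil=O(1)$ groups of at most $D-1$ clusters. Within a group, the event that some fraction exceeds $u$ is increasing, and the event that some fraction is below $l$ is decreasing. Lemma A.1 therefore gives $Q(\mathcal S)\to1$.

Compare $f_i=\bar z_{C(i)}$ with its truncation $g_i=\min\{u,\max\{l,\bar z_{C(i)}\}\}$. Their ATEs are $1$ and $w$, and they produce the same data on $\mathcal S$. Hence
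$$R(f)+R(g)\ge(1-w)\,Q(\mathcal S).$$
Monotonicity gives $\tau^{\rm ind}(g)\ge0$, so $b^{\rm ind}(g)\le w$ and $R(g)\le w+o(1)$. Therefore $R(f)\ge1-2w-o(1)$. Letting $\eta\downarrow0$ and using $R(f)\ge0$ gives $R(f)\ge1-\kappa-o(1)$. ∎
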